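# Distinguishing beta coalescents from population growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple mergers of ancestral lines and recent population growth both produce an excess of rare mutations. We determine when the two can be told apart from DNA sequences at one non-recombining locus, as the sample size tends to infinity. For the Beta$(2-\alpha,\alpha)$-coalescent there is a phase transition at $\alpha=3/2$. If $1<\alpha\le 3/2$, the site frequency spectrum alone yields a test that is consistent uniformly against Kingman's coalescent with every population history and every mutation rate. If $3/2<\alpha<2$, there is an explicit growing population for which the complete data of an infinite sample have the same null sets under Kingman's coalescent as under the beta coalescent. Every test with vanishing level then has vanishing power. The proofs use Galton–Watson trees, continuous-state branching processes, and a recursive estimate of the Hellinger distance between trees of alleles.

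## 1. Introduction

A coalescent process describes how the ancestral lines of a sample merge as they are followed into the past. The standard model is Kingman's coalescent [13], in which each pair of lines merges at rate 1. When individuals occasionally have very large families, it is replaced by one of the processes of Pitman [17] and Sagitov [19]. Given a finite measure $\Lambda$ on $[0,1]$, the $\Lambda$-coalescent starts from the partition of $\mathbb N$ into singletons, and any given $k$ out of $b$ blocks merge at rate
$$\lambda_{b,k}=\int_0^1x^{k-2}(1-x)^{b-k}\,\Lambda(dx).$$
For $1<a<2$, we use the name *$a$-coalescent* for the case in which $\Lambda$ is the Beta$(2-a,a)$ distribution. The $2$-coalescent is Kingman's.

Beta coalescents arise from Galton–Watson processes with heavy-tailed offspring distribution [20] and from stable continuous-state branching processes [8]. Berestycki, Berestycki and Schweinsberg [5] used the second connection to find the number and the sizes of the blocks at small times. They also showed that the tree of a sample of size $n$ from the $\alpha$-coalescent has length of order $n^{2-\alpha}$. Rare mutations are consequently much more common than under Kingman's coalescent [3, 4], and this excess is the usual evidence for multiple mergers.

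The evidence is ambiguous. Schweinsberg [21] showed that Kingman's coalescent in a population growing like a power of time has the same first-order asymptotics. Whether the two explanations can be separated has become a basic question for applications of the theory. It has been studied by simulation [9, 11, 14], through statistics of pairs of sites [18], and through the expected frequency spectrum [22], which corresponds to observing infinitely many independent loci. To our knowledge, it was not known for any $\alpha$ whether a single locus suffices when the sample is large. This paper answers the question for all $1<\alpha<2$.

### 1.1. Testing for multiple mergers

A *history* is an increasing homeomorphism $S$ of $[0,\infty)$. In the coalescent with history $S$, a merger at coalescent time $\tau$ takes place at real time $S(\tau)$. For Kingman's coalescent in a population whose relative size was $\rho(t)$ at time $t$ before the present, $S^{-1}(t)=\int_0^t ds/\rho(s)$.

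Mutations fall on the branches of the tree at rate $\theta$ in real time, each at a new site. We write $P^{a,S}_\theta$ for the resulting law, and $P^a_\theta$ when $S$ is the identity.

Each mutation is carried by a subset of $\mathbb N$. Let $D$ be the multiset of these subsets. The data $D_n$ of a sample of size $n$ are the intersections of these sets with $\{1,\dots,n\}$, with the empty and full ones discarded. Thus $D_n$ contains all the information in the $n$ sequences, together with the ancestral state at each segregating site. The *site frequency spectrum* is
$$\xi_n=\sum_{U\in D_n}\delta_{|U|/n}.$$
A *test* is a function of $D_n$ with values in $[0,1]$, interpreted as the probability of rejecting Kingman's coalescent.

**Theorem 1.1.** *Let $1<\alpha<2$ and $\theta>0$.*

(i) *If $\alpha\le 3/2$, there are tests $\varphi_n$, depending only on $\xi_n$, such that*
$$\lim_{n\to\infty}\ \sup_{\theta',S}E^{2,S}_{\theta'}[\varphi_n]=0\tag{1}$$
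*and $E^\alpha_\theta[\varphi_n]\to1$.*

(ii) *If $\alpha>3/2$, every sequence of tests satisfying* (1) *has $E^\alpha_\theta[\varphi_n]\to0$.*

So either the frequency spectrum is enough, or no use of the sequences is. The number of segregating sites is of order $n^{2-\alpha}$, so the first case occurs exactly when this number grows at least like $\sqrt n$.

The tests in (i) come from a compactness argument, and we obtain no rate of convergence. Part (ii) concerns a single locus and does not restrict tests that use many loci.

### 1.2. Mutations on a common branch

The threshold has a simple explanation. At a small time $t$, the $\alpha$-coalescent has about $t^{-1/(\alpha-1)}$ lineages, and branches have length of order $t$. The number of pairs of mutations that share a branch therefore behaves like $\int_0 t^{1-1/(\alpha-1)}dt$, which diverges exactly when $\alpha\le3/2$. A history can be chosen to reproduce the counts of single mutations, but it then gives the wrong number of pairs.

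To state this precisely, let $\xi$ be the point measure of the asymptotic frequencies of the sets in $D$. Let $A(y)$ be the number of mutations with frequency greater than $y$. Let $B(y)$ be the number of unordered pairs of these mutations whose frequencies are equal. For $g>0$, define
$$\mathcal E_g=\Big\{A(y)\sim \frac{g\,y^{\alpha-2}}{2-\alpha}\ \text{ as }y\downarrow0\Big\},\qquad I(y)=\int_y^1x^{2\alpha-4}\,dx .$$

**Theorem 1.2.** *Let $1<\alpha\le3/2$, and set*
$$K=\frac{2\,\Gamma(\alpha)^2}{(2-\alpha)\Gamma(2\alpha-1)},\qquad K'=\frac{\Gamma(4-2\alpha)}{(3-\alpha)\Gamma(3-\alpha)^2}.$$

(i) *Under $P^\alpha_\theta$, with $g=\theta\alpha(\alpha-1)^2$, the event $\mathcal E_g$ holds a.s. and $B(y)/I(y)\to Kg^2$ in probability as $y\downarrow 0$.*

(ii) *Under any $P^{2,S}_{\theta'}$, and for any $g>0$, we have $(B(y)/I(y)-K'g^2)\mathbf 1_{\mathcal E_g}\to0$ in probability.*

Because $0.88<\Gamma\le1$ on $[1,2]$, we always have $K'<1<K$. At $\alpha=3/2$, the constants are $K=\pi$ and $K'=8/(3\pi)$. The first assertion in (i) is closely related to the sampling formulas of [3, 4].

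### 1.3. Absolute continuity

For $\alpha>3/2$ we must rule out every statistic, including those that use the way mutations are nested. Let $W_a$ have Slack's distribution, given by
$$1-E[e^{-qW_a}]=(1+q^{1-a})^{-1/(a-1)},\tag{2}$$
and write $\mu_a(p)=E[W_a^p]$.

**Theorem 1.3.** *Let $3/2<\alpha<2$ and $3/2<a\le2$. Define*
$$S_a(\tau)=c_a\,\tau^{(\alpha-1)/(a-1)},\qquad c_a=\frac{\alpha(\alpha-1)}{(a\Gamma(a))^{(\alpha-1)/(a-1)}\,\mu_a(2-\alpha)} .$$
*For every $\theta>0$, the laws of $D$ under $P^\alpha_\theta$ and under $P^{a,S_a}_\theta$ are mutually absolutely continuous.*

When $a=2$, we have $c_2=\alpha(\alpha-1)/(2^{\alpha-1}\Gamma(3-\alpha))$, and the population size is proportional to $t^{-(2-\alpha)/(\alpha-1)}$. This is the kind of growth studied in [21]. The size is unbounded near $t=0$. However, for fixed $n$, the law of $D_n$ is the limit in total variation of the laws obtained by truncating the size. Theorem 1.1(ii) therefore remains true if the supremum in (1) is restricted to bounded population sizes.

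Since $a$ is arbitrary in $(3/2,2]$, Theorem 1.3 also shows that the parameter of a beta coalescent cannot be estimated consistently on this interval when the history is unknown.

### 1.4. Other $\Lambda$-coalescents

Only the behavior of $\Lambda$ near zero matters.

**Corollary 1.4.** *Suppose $\Lambda$ has a density $\varrho$ with $\varrho(x)=c\,x^{1-\alpha}(1+O(x^\eta))$ as $x\downarrow0$, where $c>0$, $1<\alpha<2$ and $\eta>\alpha/2$. Then Theorem 1.1 holds with the $\Lambda$-coalescent in place of the $\alpha$-coalescent.*

Section 2 compares beta coalescents with Galton–Watson trees, and Section 3 recalls properties of the Hellinger distance. Theorems 1.2 and 1.3 are proved in Sections 4 and 5. Section 6 derives Theorem 1.1 and Corollary 1.4. Throughout, $\delta=\alpha-1$, and two measures are called *equivalent* if they have the same null sets.

## 2. Beta coalescents and Galton–Watson trees

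Fix $a\in(1,2]$ and let $r=1/(a-1)$. Consider a Galton–Watson tree in continuous time, started from one individual. Each individual lives for an exponential time of mean 1 and is then replaced by $1+\zeta$ ordered children, where $1+\zeta$ has generating function
$$f(s)=\frac{(1-s)^a-1+as}{a-1}.$$
Then $E[\zeta]=r$. If $a=2$, then $\zeta=1$. Otherwise,
$$\zeta_k:=P(\zeta=k)=\frac{a\Gamma(k+1-a)}{(k+1)!\,\Gamma(2-a)},\qquad k\ge 1.$$

Let $Z(u)$ be the population size at time $u$. By the Kesten–Stigum theorem, $e^{-ru}Z(u)$ converges a.s. and in $L^1$ to a limit $W$. Its Laplace transform $\phi$ solves $rq\phi'=f(\phi)-\phi$, so $W$ has the law (2). In particular, $W>0$ and $E[W]=1$. Also $P(W<\varepsilon)>0$ for every $\varepsilon>0$, because $\phi$ decays only polynomially.

Integrating (2) against $q^{-1-p}dq$ gives
$$\mu_a(p)=\frac{\Gamma(r(1-p))\,\Gamma(1+rp)}{\Gamma(1-p)\,\Gamma(r)},\qquad 0\le p<1.\tag{3}$$
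Thus $\mu_2(p)=\Gamma(1+p)$ and $\mu_\alpha(1-\delta)=1/\Gamma(\delta)$.

Let $0=u_0<u_1<\cdots$ be the successive splitting times. The interval $[u_j,u_{j+1})$ is *level $j$*, and $n_j$ is the number of lineages at that level. The *ranked tree* records which lineage splits at each step and into how many. The variables $E_j=n_j(u_{j+1}-u_j)$ are i.i.d. exponential and independent of the ranked tree.

If $Z_e(u)$ counts the descendants of an individual (or edge) $e$, the *mass* of $e$ is $w_e=\lim e^{-ru}Z_e(u)$. Its *frequency* is $y_e=w_e/W$, which is a function of the ranked tree.

The $a$-coalescent also has a ranked tree. It is obtained by reading the mergers from the root and ordering the children of each vertex at random. We again write $1=n_0<n_1<\cdots$ for the numbers of blocks. We write $E_j/\lambda_{n_j}$ for the duration of level $j\ge1$, where $\lambda_b=\sum_k\binom bk\lambda_{b,k}$.

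We use three facts, proved for $a<2$ in Theorems 1.1, 1.4 and 1.8 of [5]. For $a=2$, the first two are in [2, Section 4.2] and the third is trivial.

* **(F1)** The number of blocks at time $t$ is a.s. asymptotic to $(a\Gamma(a)/t)^{r}$ as $t\downarrow0$.
* **(F2)** If $N_j(y)$ blocks at level $j$ have asymptotic frequency greater than $y$, then $\sup_x|n_j^{-1}N_j(x/n_j)-P(W>x)|\to0$ a.s.
* **(F3)** The probability $p_n$ that the coalescent ever has exactly $n$ blocks tends to $a-1$.

The Galton–Watson tree above was used to study beta coalescents in [4], and a factorization of the rates like (4) below is the basis of [12].

**Lemma 2.1.** *The law of the ranked tree together with $(E_j)_{j\ge1}$ under the $a$-coalescent is equivalent to its law under the Galton–Watson process. Almost surely, the block corresponding to an edge $e$ has asymptotic frequency $y_e$.*

**Proof.** In both models the $E_j$ are i.i.d. exponential and independent of the ranked tree. Given $(n_j)$, the first $J$ steps of the ranked tree are uniformly distributed in both models. For the coalescent, this holds because all sequences of mergers of $n_J$ labelled lineages with the prescribed sizes are equally likely, and each labelled, ordered tree determines one such sequence, with a constant number of trees per sequence. It remains to compare the laws of $(n_j)$, and we may assume $a<2$.

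Let $\gamma_n=\Gamma(n+a-1)/\Gamma(n)$. Evaluating a beta integral gives
$$\binom b{k+1}\lambda_{b,k+1}=\frac{b\,\zeta_k\gamma_{b-k}}{a\Gamma(a)},\qquad\text{and hence}\qquad\lambda_b=\frac{(b-1)\gamma_b}{a\Gamma(a)}.\tag{4}$$
The second formula follows by multiplying $\sum\zeta_ks^k=f(s)/s$ and $\sum\gamma_ns^n=\Gamma(a)s(1-s)^{-a}$. It also holds for $a=2$.

Apply the strong Markov property when the coalescent reaches $n_J$ blocks. This shows that the law of $(n_1,\dots,n_J)$ has the following density with respect to its Galton–Watson law:
$$L_J=p_{n_J}\,\frac{\gamma_1}{\gamma_{n_J}}\prod_{j=1}^J\frac{n_j}{n_j-1}.$$
By (F3), $L_J$ lies between two positive multiples of $X_J=n_J^{1-a}\prod_{j\le J}n_j/(n_j-1)$.

Under the Galton–Watson law, the increments of $(n_j)$ are independent copies of $\zeta$. We have $E[\min(\zeta/n,\zeta^2/n^2)]=O(n^{-a})$, so given $n_J=n$,
$$E[(X_{J+1}/X_J)^2]\le(1+1/n)^2\,E[(1+\zeta/n)^{-2(a-1)}]\le1+O(n^{-a}).$$
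As $n_J>J$, the martingale $(L_J)$ is bounded in $L^2$.

The Marcinkiewicz–Zygmund law gives
$$n_j=rj+o(j^{1/p})\quad\text{a.s., for }1<p<a.\tag{5}$$
Hence $\log X_J$ is a.s. bounded, and $\lim L_J>0$ a.s. This proves the equivalence.

For the last assertion, stop the coalescent when it first has at most $b$ blocks. Given the rest of the tree, these blocks are attached to its leaves in uniformly random order. The asymptotic frequency of $e$ therefore has conditional mean equal to the proportion of the leaves that descend from $e$. Its conditional variance is at most the sum of the squared block frequencies. The mean of that sum is the probability that 1 and 2 have already merged, which tends to 0 as $b\to\infty$. The proportion of leaves tends to $y_e$. □

Given the ranked tree and the $E_j$, the ancestral lines of $1,2,\dots$ are independent, and each passes through $e$ with probability $y_e$. This is Kingman's paintbox representation, applied at each level.

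**Lemma 2.2.** *Suppose $a>3/2$. Almost surely,*
$$n_j=rj\,(1+O(j^{-1/4})),\qquad e^{-ru_j}=\frac W{n_j}(1+O(j^{-1/4})),$$
$$\sum_{i\ge j}\frac{E_i}{\lambda_{n_i}}=a\Gamma(a)\,n_j^{1-a}(1+O(j^{-1/4})).$$

**Proof.** The first estimate is (5) with $p=4/3$. We also have $\sum_{i\le j}(E_i-1)=O(j^{3/4})$. Summation by parts shows that $u_j=\sum_{i<j}E_i/n_i$ equals $r^{-1}\log j$ plus a random constant plus $O(j^{-1/4})$. The constant is identified by $n_je^{-ru_j}\to W$. The third estimate follows in the same way, since (4) gives $1/\lambda_b=a\Gamma(a)b^{-a}(1+O(1/b))$. □

## 3. The Hellinger distance

For $\sigma$-finite measures $\mu,\nu$ dominated by $\lambda$, let
$$d(\mu,\nu)^2=\int\Big(\sqrt{d\mu/d\lambda}-\sqrt{d\nu/d\lambda}\Big)^2d\lambda\in[0,\infty].$$
Write $\operatorname{Poi}(\mu)$ for the law of a Poisson point measure with intensity $\mu$. We need the following standard facts.

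* **(H1)** The distance $d$ satisfies the triangle inequality. Its square is at most the total mass of $|\mu-\nu|$, and at least the mass of the part of $\mu$ that is singular to $\nu$.
* **(H2)** Taking images under a measurable map does not increase $d$. For mixtures, $d(\int\mu_i\,\rho(di),\int\nu_i\,\rho(di))^2\le\int d(\mu_i,\nu_i)^2\rho(di)$.
* **(H3)** Suppose $(\mathcal F_k)$ is an increasing sequence of $\sigma$-fields that generates the whole $\sigma$-field, and $\mu,\nu$ are $\sigma$-finite on $\mathcal F_0$. Then $d(\mu,\nu)$ is the supremum of the distances between the restrictions to $\mathcal F_k$.
* **(H4)** We have $d(\operatorname{Poi}(\mu),\operatorname{Poi}(\nu))^2\le\min(2,d(\mu,\nu)^2)$. If $\mu\ll\nu$ and $d(\mu,\nu)<\infty$, then $\operatorname{Poi}(\mu)\ll\operatorname{Poi}(\nu)$. See [23].

## 4. Mutations on a common branch

In this section $0<\delta\le1/2$. We take a ranked tree as in Section 2 and a summable sequence $(t_j)_{j\ge1}$ of nonnegative, possibly random, weights. Given these, each lineage at level $j$ independently receives a Poisson number of mutations with mean $t_j$. Put $\tau_j=\sum_{i\ge j}t_i$.

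Under $P^\alpha_\theta$, we have $t_j=\theta E_j/\lambda_{n_j}$. Under $P^{2,S}_{\theta'}$, the weights are independent of the ranked tree. We write $Q_t$ for the model with Kingman's ranked tree and deterministic weights $t=(t_j)$. Every $P^{2,S}_{\theta'}$ is thus a mixture of the laws $Q_t$.

Let $\bar F(x)=P(W>x)$, and let $m(y)=\sum_jt_jN_j(y)$ be the conditional mean of $A(y)$.

**Lemma 4.1.** *Almost surely, $\mathcal E_g$ holds if and only if $m(y)\sim gy^{\delta-1}/(1-\delta)$. Almost surely on the event $\{\tau_j=O(n_j^{-\delta})\}$,*
$$m(y)=\sum_jt_jn_j\bar F(n_jy)+o(y^{\delta-1}).$$

**Proof.** Given the tree and the weights, $A(y)$ is a unit Poisson process evaluated at $m(y)$. This gives the first statement.

Both $N_j(y)$ and $n_j\bar F(n_jy)$ are at most $1/y$. The levels with $n_j>R/y$ therefore contribute $O(R^{-\delta}y^{\delta-1})$ to either sum. A dyadic decomposition gives $\sum_{n_j\le R/y}t_jn_j=O((R/y)^{1-\delta})$. By (F2), the contributions of the remaining levels to the two sums differ by $o(y^{\delta-1})$. Let $R\to\infty$. □

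**Lemma 4.2.** *Suppose $\tau_j\sim Cn_j^{-\delta}$ a.s., for a constant $C>0$. Then*
$$\frac{B(y)}{I(y)}\longrightarrow\frac{\delta^2C^2\,\mu_a(1-2\delta)}{a-\delta}\quad\text{in probability.}$$

**Proof.** By Lemma 2.1, we may work with the Galton–Watson tree.

Distinct edges a.s. have distinct masses. This is clear if one descends from the other. Otherwise, changing the lifetime of one edge rescales its mass and leaves the mass of the other unchanged. So $B(y)$ counts the pairs of mutations lying on a common edge of frequency greater than $y$.

Let $\ell_e$ be the total weight along $e$. Given the tree and the weights, $B(y)$ has mean $b(y)=\frac12\sum_e\ell_e^2\mathbf 1_{\{y_e>y\}}$ and variance at most $(1+2\tau_1)b(y)$. As $I(y)\to\infty$, it suffices to prove the limit for $b(y)$.

Suppose $e$ is born at time $u_e$ and splits at time $u_e'$. Put $\ell_e^\circ=e^{-\delta ru_e}-e^{-\delta ru'_e}$. Since $\tau_j\sim CW^{-\delta}e^{-\delta ru_j}$,
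$$\ell_e^2=C^2W^{-2\delta}(\ell_e^\circ)^2+o(e^{-2\delta ru_e})\quad\text{as }u_e\to\infty.\tag{6}$$
Births occur with mean intensity $(r+1)e^{ru}du$. Therefore, summing over edges other than the root edge,
$$E\Big[\sum_ee^{-2\delta ru_e}\mathbf 1_{\{w_e>x\}}\Big]=(r+1)\int_0^\infty e^{(1-2\delta)ru}\bar F(xe^{ru})\,du=O(I(x)).$$
The errors in (6) thus contribute $o(I(y))$ in probability. It remains to study $X(x)=\sum_e(\ell^\circ_e)^2\mathbf 1_{\{w_e>x\}}$.

For an individual $i$ alive at time $u$, write its mass as $e^{-ru}W_i$ and its remaining lifetime as $-r^{-1}\log V_i$. Given the past, the pairs $(V_i,W_i)$ are independent copies of $(V,W)$, the corresponding pair for the root at time 0. Differentiating $(e^{-\delta ru}-e^{-\delta ru_e'})^2$ in $u$ gives
$$X(x)=2\delta r\int_0^\infty e^{-2\delta ru}\sum_{i\text{ alive at }u}(1-V_i^\delta)\mathbf 1_{\{W_i>xe^{ru}\}}\,du.$$

Let $G(z)=E[(1-V^\delta)\mathbf 1_{\{W>z\}}]$. The inner sum differs from $We^{ru}G(xe^{ru})$ by at most $e^{ru}\min(\varepsilon(u),2\bar F(xe^{ru}))$ in $L^1$, where
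$$\varepsilon(u)=e^{-ru/2}+E|e^{-ru}Z(u)-W|\longrightarrow0.$$
Substituting $z=xe^{ru}$, we obtain
$$X(x)=2\delta Wx^{2\delta-1}\int_x^\infty z^{-2\delta}G(z)\,dz+o(I(x))\quad\text{in }L^1.$$
The error bound follows from dominated convergence if $\delta<1/2$. If $\delta=1/2$, it follows from $\int_0^U\varepsilon(u)\,du=o(U)$. In both cases,
$$X(x)/I(x)\to2\delta W\,E[(1-V^\delta)W^{1-2\delta}]\quad\text{in probability}.$$

Now $W=VW'$ with $W'$ independent of $V$, and $E[V^s]=(a-1)/(a-1+s)$. The last expectation therefore equals $\delta\mu_a(1-2\delta)/(a-\delta)$. Since $X$ is monotone and $I$ is regularly varying with index $2\delta-1$, we may substitute $x=yW$. The powers of $W$ cancel, and the lemma follows from (6). □

**Proposition 4.3.** *Let $t$ be deterministic and summable, and let $g>0$. Either $Q_t(\mathcal E_g)=0$, or $B(y)/I(y)\to K'g^2$ in probability under $Q_t$.*

**Proof.** Suppose $Q_t(\mathcal E_g)>0$. Choose an outcome in $\mathcal E_g$ for which (F2) and Lemma 4.1 hold. Here $n_j=j+1$ and $\bar F(x)=e^{-x}$.

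For large $j$ with $n_j\le1/y$, we have $N_j(y)\ge n_j/3$. Hence
$$\sum_{1/(2y)\le n_j\le1/y}t_j\le6y\,m(y)=O(y^\delta),$$
which implies $\tau_j=O(n_j^{-\delta})$. Lemma 4.1 now gives $\sum_jt_jn_je^{-n_jy}\sim gy^{\delta-1}/(1-\delta)$.

By Karamata's Tauberian theorem [7, Theorem 1.7.1],
$$\sum_{n_j\le R}t_jn_j\sim\frac{gR^{1-\delta}}{(1-\delta)\Gamma(2-\delta)}.$$
Summation by parts yields $\tau_j\sim Cn_j^{-\delta}$ with $C=g/(\delta\Gamma(2-\delta))$. This is a statement about the deterministic sequence $t$, so Lemma 4.2 applies with $a=2$. The limit it gives is $K'g^2$. □

**Proof of Theorem 1.2.** Part (ii) follows from Proposition 4.3 by conditioning on the weights.

For (i), fact (F1) gives $\tau_j\sim Cn_j^{-\delta}$ with $C=\theta\alpha\Gamma(\alpha)$. Since $n_{j+1}/n_j\to1$, we get $\sum_{n_j<R}t_jn_j\sim C\delta R^{1-\delta}/(1-\delta)$. Take $R=w/y$ and integrate $w$ against the law of $W$. By Lemma 4.1, $\mathcal E_g$ holds a.s. with
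$$g=C\delta\mu_\alpha(1-\delta)=\theta\alpha\delta^2.$$
By (3), $\mu_\alpha(1-2\delta)=\delta/((1-\delta)\Gamma(2\delta))$. Lemma 4.2 with $a=\alpha$ then gives the limit
$$\frac{\delta\,\Gamma(\delta)^2}{(1-\delta)\Gamma(2\delta)}\,g^2=Kg^2 .\qquad\square$$

## 5. Absolute continuity

In this section $3/2<\alpha<2$ and $3/2<a\le2$, so that $\delta>1/2$ and $a-1>1/2$. The letter $C$ denotes constants that depend only on the indices of the models.

We will show that an allele of mass $m$ gives rise to new alleles almost according to a Poisson process whose intensity is proportional to $m$. The errors in this approximation are summable over all alleles, and the approximation does not involve $a$.

### 5.1. The tree of alleles

Consider a genealogical tree with masses and mutations. Its *tree of alleles* has a root, representing the ancestral type, and one further vertex for each mutation. The parent of a mutation is the preceding mutation on the same line, or the root if there is none. The *weight* of a vertex is the mass of the set of lines on which it is the last mutation; for the root, it is the mass of the lines with no mutation. Weights may be zero. Such trees were studied by Bertoin [6], and a decomposition in the spirit of Lemma 5.1 below appears in [1].

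Let $\mathcal T$ be the set of unordered rooted trees with nonnegative vertex weights and finite total weight, in which each vertex has only finitely many children of weight zero. Let $\pi_k$ denote truncation at depth $k$, retaining the weights. We give $\mathcal T$ the $\sigma$-field generated by the $\pi_k$, which is countably generated. A tree is identified with the pair $(m,\eta)$, where $m$ is the weight of the root and $\eta$ is the point measure of the subtrees rooted at its children.

Put $\kappa=1/\mu_a(1-\delta)$, and for $x>0$ define
$$\omega(x)=\kappa\min(x^{\delta-1},x^{-2}),\qquad\Omega(x)=\int_0^x\omega(z)\,dz,\qquad\hat x^{\,a-1}=\int_0^xe^{(a-1)\Omega(z)}\,d(z^{a-1}).$$
The function $\Omega$ is bounded, and $x\mapsto\hat x$ is an increasing bijection of $(0,\infty)$ with $\hat x\ge x$. Define $\hat\Omega$ by $\hat\Omega(\hat x)=\Omega(x)$. Its derivative is positive and continuous, and
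$$\hat\Omega'(s)=\kappa s^{\delta-1}(1+O(s^\delta))\quad\text{as }s\downarrow0.\tag{7}$$

For $s>0$, take the Galton–Watson tree of Section 2, multiply all masses by $s$, and give time $u$ the *height* $se^{-ru}$. Place mutations on the edges with intensity $d\hat\Omega$ in the height variable. Let $\mathcal L_s$ be the law of the resulting tree of alleles. By the branching property, the descendants of a point at height $s'$ produce a tree with law $\mathcal L_{s'}$.

A line sampled according to mass carries finitely many mutations, so the weights sum to $sW$. Such a line carries none with probability $e^{-\hat\Omega(s)}$. It follows that $\mathcal L_s(m=0)\le\hat\Omega(s)$. The expected number of mutations of weight zero is then at most $\int_0^s(s/s')\hat\Omega(s')\,d\hat\Omega(s')$. This is finite because $\delta>1/2$, so $\mathcal L_s$ is a law on $\mathcal T$.

Define
$$M_x=e^{\Omega(x)}\hat x^{-1}\mathcal L_{\hat x},\qquad M=\int_0^\infty M_x\,\omega(x)\,dx.$$
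The total mass of $M_x$ is at most $C/x$. Moreover, $M(m=0)<\infty$, and the total weight has a finite integral under $M$.

We next recall the excursion measure of the continuous-state branching process with branching mechanism $q^a$; see [16]. Under $\mathbb N_x$, the excursion starts at time $-rx^{a-1}$, and $Y_z$ denotes its value at time $-rz^{a-1}$. Thus $Y_0$ is its present value, and $Y_z=0$ for $z\ge x$. Zero is absorbing.

For $0\le z<x$, put $b=(x^{a-1}-z^{a-1})^r$. The following formulas hold (compare Lemma 2.2 of [5]):
$$\mathbb N_x(Y_z\in\cdot\,,\,Y_z>0)=b^{-1}P(bW\in\cdot\,),\qquad\mathbb N_x[Y_z]=1,\tag{8}$$
$$\mathbb N_x[e^{-qY_0}\mid Y_z=y]=\exp\big(-y(q^{1-a}+z^{a-1})^{-r}\big).\tag{9}$$
Also, let $\psi\ge0$ be bounded and vanish near 0. Then $U(x)=\mathbb N_x[1-\exp(-qY_0-\int Y_z\psi(z)dz)]$ is the unique solution of
$$U'(x)=-x^{a-2}U(x)^a+\psi(x),\qquad U(0+)=q.\tag{10}$$

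**Lemma 5.1.** *The measure $M_x$ is obtained as follows. Sample $Y$ under $\mathbb N_x$, set $m=Y_0$, let $\eta$ be Poisson with intensity $\int Y_zM_z\,\omega(z)\,dz$, and discard the outcome $(m,\eta)=(0,0)$.*

**Proof.** Mark by $z$ a child of the root that is born at height $\hat z$. Let $h(z,T)\ge0$ be measurable and vanish for small $z$, and let
$$v(s)=\mathcal L_s\Big[\exp\Big(-qm-\sum_{\text{children}}h(z,T)\Big)\Big].$$
The functional inside the brackets is multiplicative over the subtrees created at a split. Splits occur at rate $(a-1)/s$ per unit height. Decomposing at the first split or mutation gives, for $s=\hat x$,
$$dv=\big((1-v)^a-(1-v)\big)\frac{ds}s+\big(\mathcal L_s[e^{-h(x,\cdot)}]-v\big)\,d\hat\Omega(s).$$

Put $U(x)=e^{\Omega(x)}(1-v(\hat x))/\hat x$. Since $\hat x^{a-2}d\hat x=e^{(a-1)\Omega(x)}x^{a-2}dx$, the last equation becomes
$$U'(x)=-x^{a-2}U(x)^a+\omega(x)\,M_x[1-e^{-h(x,\cdot)}].$$
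Under $\mathcal L_s$, we have $m\le sW$ and $E[m]=se^{-\hat\Omega(s)}$, so $U(0+)=q$.

Comparison with (10) shows that the two measures in the lemma give the same integral to $1-\exp(-qm-\sum h)$, for all $q$ and $h$. These integrals determine a measure that does not charge $(0,0)$. □

The next estimate controls the error made by replacing $Y_z$ with $Y_0$.

**Lemma 5.2.** *We have*
$$\int_0^\infty\mathbb N_x\Big[\int_0^\infty\big(\sqrt{Y_z}-\sqrt{Y_0}\big)^2\frac{\omega(z)}z\,dz\Big]\,\omega(x)\,dx<\infty.$$

**Proof.** For $s\ge0$, we have $(\sqrt s-1)^2\le C(e^{-s}-e^{-1}+e^{-1}(s-1))$. Let $z<x$. Apply this inequality to $s=Y_0/y$, given $Y_z=y>0$, and use (9) with $q=1/y$. We get
$$\mathbb N_x\big[(\sqrt{Y_0}-\sqrt y)^2\mid Y_z=y\big]\le Cy\big(1-(1+(z/y)^{a-1})^{-r}\big)\le Cy\min\big(1,(z/y)^{a-1}\big).$$
By (8) and $E[W^{2-a}]\le1$, it follows that
$$\mathbb N_x\big[(\sqrt{Y_z}-\sqrt{Y_0})^2\big]\le C\min\big(1,(z/b)^{a-1}\big)\le C(z/x)^{a-1}.$$
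For $z\ge x$, the left-hand side equals $\mathbb N_x[Y_0]=1$.

Since $\omega(z)/z\le\kappa z^{\delta-2}$, $a-1+\delta>1$ and $\delta<1$, the inner expectation in the lemma is at most $Cx^{\delta-1}$. Finally, $\int x^{\delta-1}\omega(x)\,dx<\infty$ because $\delta>1/2$. □

### 5.2. Comparison of two trees of alleles

Let $M$ and $M'$ be the measures just constructed for two values $a,a'\in(3/2,2]$, with the same $\alpha$.

**Lemma 5.3.** *We have $d(M,M')<\infty$.*

**Proof.** Define
$$\Phi(M)=\int_0^\infty\delta_m\otimes\operatorname{Poi}(mM)\ m^{\delta-2}\,dm .$$
The measure $m^{\delta-2}dm$ does not depend on $a$. We first show that $d(M,\Phi(M))<\infty$.

By (H2),
$$d\Big(\int Y_zM_z\,\omega(z)dz,\ Y_0M\Big)^2\le C\int\big(\sqrt{Y_z}-\sqrt{Y_0}\big)^2\frac{\omega(z)}z\,dz.$$
Combine this with Lemmas 5.1 and 5.2, (H2), (H4) and $M(m=0)<\infty$. We find that $M$ is at finite distance from $\int\delta_m\otimes\operatorname{Poi}(mM)\,\nu(dm)$, where by (8),
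$$\nu(dm)=\int_0^\infty P(xW\in dm)\,\frac{\omega(x)}x\,dx.$$
If $\omega(x)$ were replaced by $\kappa x^{\delta-1}$, this measure would become $\kappa\mu_a(1-\delta)m^{\delta-2}dm=m^{\delta-2}dm$. The replacement changes $\nu$ by a finite measure. Hence $d(M,\Phi(M))<\infty$ by (H1), and the same holds for $M'$.

Let $d_k$ be the distance between the images of $M$ and $M'$ under $\pi_k$. The preceding paragraph shows that $d_0<\infty$. Truncating a tree at depth $k+1$ amounts to truncating the subtrees of the children at depth $k$. Therefore (H1), (H2) and (H4) give
$$d_{k+1}\le C+\Big(\int_0^\infty\min(2,m\,d_k^2)\,m^{\delta-2}dm\Big)^{1/2}\le C+Cd_k^{\,1-\delta}.$$
The right-hand side is sublinear in $d_k$, so the sequence $(d_k)$ is bounded. Now apply (H3). □

To pass from finite distance to equivalence, we need to know the null sets of $M$. Let $M^{(k)}$ be the image of $M^{\otimes k}$ under $(T_1,\dots,T_k)\mapsto\sum_i\delta_{T_i}$.

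**Lemma 5.4.** *The measure $M$ is equivalent to*
$$R(M)=\int_0^\infty\delta_m\otimes\operatorname{Poi}(mM)\,dm+\delta_0\otimes\sum_{k\ge1}M^{(k)}.$$

**Proof.** Consider first the part where $m>0$. Let $\Pi_{m,x}=\operatorname{Poi}(m\int_0^xM_z\,\omega(z)dz)$. This is $\operatorname{Poi}(mM)$ conditioned to have no point with mark $z\ge x$. That event has positive probability, which tends to 1 as $x\to\infty$. Consequently,
$$\Pi_{m,x}\ll\Pi_{m,x'}\ll\operatorname{Poi}(mM)\quad\text{for }x<x',$$
and a set that is null for every $\Pi_{m,k}$, $k\in\mathbb N$, is null for $\operatorname{Poi}(mM)$.

If $Y_0>0$, then $Y_z>0$ for all $z<x$. By Lemma 5.2 and (H4), the Poisson law in Lemma 5.1 is equivalent to $\Pi_{Y_0,x}$ for almost every $(x,Y)$. Thus the restriction of $M$ to $\{m>0\}$ is equivalent to
$$\int_0^\infty\frac{\omega(x)}x\,dx\int P(xW\in dm)\ \delta_m\otimes\Pi_{m,x}.$$
For every $k$, the measure $\int_k^\infty P(xW\in dm)\,\omega(x)x^{-1}dx$ is equivalent to Lebesgue measure on $(0,\infty)$, because $W$ takes arbitrarily small values. Together with the preceding paragraph, this proves the claim on $\{m>0\}$.

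If $Y_0=0$, the excursion is positive exactly on an interval $(z_1,x)$, and the Poisson intensity is finite by Lemma 5.2. The law of $\eta$, restricted to $\{\eta\ne0\}$, is then equivalent to $\sum_{k\ge1}(\int_{z_1}^xM_z\,\omega(z)dz)^{(k)}$. For every $\varepsilon>0$, the set $\{Y_0=0,\ z_1<\varepsilon,\ x>1/\varepsilon\}$ has positive measure under $\omega(x)dx\,\mathbb N_x$. Letting $\varepsilon\downarrow0$ proves the claim on $\{m=0\}$. □

**Proposition 5.5.** *The measures $M$ and $M'$ are equivalent.*

**Proof.** Choose $\mathcal S\subset\mathcal T$ such that $M'(\mathcal S)=0$ and the restriction $M_*$ of $M$ to $\mathcal S^c$ satisfies $M_*\ll M'$. By Lemma 5.3 and (H1), $M(\mathcal S)<\infty$ and $d(M_*,M')<\infty$.

Let $\mathcal N=\{(m,\eta):\eta(\mathcal S)=0\}$. The restriction of $\operatorname{Poi}(mM)$ to $\{\eta(\mathcal S)=0\}$ is a multiple of $\operatorname{Poi}(mM_*)$. By (H4), this is absolutely continuous with respect to $\operatorname{Poi}(mM')$. Likewise, $M_*^{(k)}\ll M'^{(k)}$. Hence the restriction of $R(M)$ to $\mathcal N$ is absolutely continuous with respect to $R(M')$.

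Lemma 5.4, applied to both $M$ and $M'$, now gives $M(\mathcal S\cap\mathcal N)=0$. In other words, almost every tree in $\mathcal S$ has a child whose subtree is also in $\mathcal S$. By Lemma 5.1 and (8), for almost every $x$,
$$M_x(\mathcal S)\le M_x[\eta(\mathcal S)]=\int_0^xM_z(\mathcal S)\,\omega(z)\,dz.$$
The right-hand side is bounded by $M(\mathcal S)<\infty$, and $\omega$ is integrable. Gronwall's inequality gives $M(\mathcal S)=0$. Thus $M\ll M'$, and the converse follows by symmetry. □

### 5.3. Return to the coalescent

**Proof of Theorem 1.3.** Given a tree of alleles, record its total weight $v$ and divide all weights by $v$. Then delete the root, repeatedly, for as long as it has weight zero and exactly one child. The last step removes precisely the mutations on the root edge of the genealogy. Let $\Psi$ be the map that returns $v$ and the resulting normalized tree.

The measure $M$ is equivalent to $\int_0^\infty\mathcal L_s\,ds$. Under $\mathcal L_s$, the total weight is $v=sW$. Change variables from $s$ to $v$, keeping the Galton–Watson tree fixed. The Jacobian $1/W$ is positive and finite, so the image of $M$ under $\Psi$ is equivalent to $dv\otimes\mathcal P_v$. Here $\mathcal P_v$ is the law of the tree of alleles when edges have frequencies $y_e$ and each lineage at level $j\ge1$ receives a Poisson number of mutations with mean
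$$t_j=\hat\Omega(ve^{-ru_j}/W)-\hat\Omega(ve^{-ru_{j+1}}/W).$$
By (7), Lemma 2.2 and $u_{j+1}-u_j=E_j/n_j$,
$$t_j=v^\delta\,\kappa r\,E_j\,n_j^{-\alpha}\,(1+O(j^{-1/4})).$$

Under $P^{a,S_a}_\theta$, the corresponding mean is $t_j'=\theta(S_a(\sigma_j)-S_a(\sigma_{j+1}))$, where $\sigma_j=\sum_{i\ge j}E_i/\lambda_{n_i}$. Lemma 2.2 and the definition of $c_a$ give
$$t'_j=\theta c_a\delta r\,(a\Gamma(a))^{\delta r}E_j\,n_j^{-\alpha}(1+O(j^{-1/4}))=\theta\alpha\delta^2\,\kappa r\,E_j\,n_j^{-\alpha}(1+O(j^{-1/4})).$$

Take $\theta=\theta(v):=v^\delta/(\alpha\delta^2)$. Then, almost surely, all the $t_j$ and $t_j'$ are positive, and
$$\sum_jn_j\big(\sqrt{t_j}-\sqrt{t'_j}\big)^2=O\Big(\sum_jE_j\,j^{1/2-\alpha}\Big)<\infty.$$
By (H4), the two mutation processes have equivalent laws given the Galton–Watson tree. By Lemma 2.1, $\mathcal P_v$ is then equivalent to the law of the tree of alleles under $P^{a,S_a}_{\theta(v)}$.

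The function $\theta(v)$ does not depend on $a$, and $S_\alpha$ is the identity because $c_\alpha=1$. Apply Proposition 5.5 with $a'=\alpha$. It shows that $dv\otimes\mathcal P_v$ and $dv\otimes\mathcal P'_v$ are equivalent. As the $\sigma$-field is countably generated, $\mathcal P_v$ and $\mathcal P_v'$ are equivalent for almost every $v$. Thus, for almost every $\theta$, the tree of alleles has equivalent laws under $P^{a,S_a}_\theta$ and $P^\alpha_\theta$.

In both models, $D$ is obtained from this tree by the same rule. Each integer independently chooses a vertex with probability equal to its weight, and carries the mutations on the path from the root to that vertex. So the laws of $D$ are equivalent for almost every $\theta$.

Finally, given any $\theta$, choose $\theta_1>\theta$ for which equivalence holds. Keeping each mutation independently with probability $\theta/\theta_1$ transforms the law of $D$ at rate $\theta_1$ into its law at rate $\theta$, in both models. Applying the same Markov kernel to two equivalent laws preserves equivalence. □

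## 6. Tests

**Proof of Theorem 1.1.** For (ii), condition (1) implies that $\varphi_n\to0$ in probability under $P^{2,S_2}_\theta$. By Theorem 1.3, the same is true under $P^\alpha_\theta$.

For (i), it is enough to find, for each $\varepsilon>0$, tests whose two error probabilities are at most $3\varepsilon$ for all large $n$, uniformly over the laws $Q_t$ of Section 4. We use the minimax approach to uniformly consistent tests that goes back to Kraft [15].

*Step 1: large weights.* Let $H_n=\int y(1-y)\,\xi_n(dy)$. Two given lines of the $\alpha$-coalescent merge at rate 1, so $E^\alpha_\theta[H_n]\le\theta$. Fix $h=\theta/\varepsilon$, so that $P^\alpha_\theta(H_n>h)\le\varepsilon$.

Under $Q_t$, let $f_n$ be the sample frequency of one of the two lineages at level 1. Given the genealogy, $H_n$ has mean at least $2f_n(1-f_n)\sum_jt_j$, because refining a partition decreases the sum of its squared frequencies. The conditional variance of $H_n$ is at most its conditional mean. The law of $f_n$ does not depend on $t$ and converges to the uniform distribution. Hence there is an $L$ such that, for all large $n$,
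$$Q_t(H_n\le h)\le\varepsilon\quad\text{whenever }\sum_jt_j>L.\tag{11}$$

*Step 2: continuity.* The set $\mathcal K=\{t:\sum_jt_j\le L\}$ is compact in the product topology. Regard $\xi$ and $\xi_n$ as point measures on $(0,1]$, with the vague topology.

Suppose $t^n\to t$ in $\mathcal K$. We claim that the laws of $\xi$ and of $\xi_n$ under $Q_{t^n}$ both converge to the law of $\xi$ under $Q_t$. This is clear for the mutations at levels $j\le J$. At level $j$, the expected sum of the squared frequencies is $2/(j+2)$, and for sample frequencies it is at most $2/(j+2)+1/n$. The expected number of mutations at levels $j>J$ whose frequency, or sample frequency, exceeds $y$ is therefore at most $Ly^{-2}(2/J+1/n)$. This proves the claim.

Similarly, $\xi_n\to\xi$ in law under $P^\alpha_\theta$. Indeed, the expected number of mutations younger than $s$ whose frequency, or sample frequency, exceeds $y$ is at most $\theta s/y$.

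*Step 3: separation.* Let $g=\theta\alpha\delta^2$. By Theorem 1.2(i), there is a sequence $y_k\downarrow0$ such that the event
$$\mathcal E_g\cap\{B(y_k)/I(y_k)\to Kg^2\}$$
has probability one under $P^\alpha_\theta$. This event depends only on $\xi$. By Proposition 4.3 and $K\ne K'$, it has probability zero under every $Q_t$. The law of $\xi$ under $P^\alpha_\theta$ is thus singular to its law under every mixture $\int Q_t\,\pi(dt)$.

For a continuous function $\varphi$ with values in $[0,1]$ and a probability measure $\pi$ on $\mathcal K$, put
$$J(\varphi,\pi)=E^\alpha_\theta[1-\varphi(\xi)]+\int Q_t[\varphi(\xi)]\,\pi(dt).$$
Singularity gives $\inf_\varphi J(\varphi,\pi)=0$ for each $\pi$. The function $J$ is affine in each variable. By Step 2, it is continuous in $\pi$, which ranges over a compact convex set. The minimax theorem [10] therefore provides a single $\varphi$ with $\sup_\pi J(\varphi,\pi)<\varepsilon$.

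By Step 2 and the compactness of $\mathcal K$, for all large $n$ we have
$$E^\alpha_\theta[1-\varphi(\xi_n)]\le2\varepsilon,\qquad\sup_{t\in\mathcal K}Q_t[\varphi(\xi_n)]\le2\varepsilon.$$
In view of (11), the tests $\varphi(\xi_n)\mathbf 1_{\{H_n\le h\}}$ have the required property. Letting $\varepsilon$ tend to zero sufficiently slowly with $n$ completes the proof. □

**Proof of Corollary 1.4.** Choose $c'>0$ so that the density $\varrho'$ of $c'$ times the Beta$(2-\alpha,\alpha)$ distribution is asymptotic to $\varrho$ at zero. Since $\min(\eta,1)>\alpha/2$,
$$\int_0^1\big(\sqrt{\varrho(x)}-\sqrt{\varrho'(x)}\big)^2x^{-2}\,dx<\infty.$$
In Pitman's construction [17], the $\Lambda$-coalescent is driven by a Poisson process with intensity $dt\,x^{-2}\Lambda(dx)$, whose points are marked by independent coin tosses with bias $x$. By (H4), on every bounded time interval its law is absolutely continuous with respect to that of the $\alpha$-coalescent run at speed $c'$.

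The $\Lambda$-coalescent reaches a single block in finite time, since it comes down from infinity by [5, Theorem 1.1]. Absolute continuity therefore holds for the whole path. Hence the law of $D$ is absolutely continuous with respect to its law under $P^\alpha_{\theta/c'}$. The conclusions $\varphi_n\to1$ and $\varphi_n\to0$ in Theorem 1.1 are statements of convergence in probability, so both carry over. □

## References

[1] R. Abraham and J.-F. Delmas. Changing the branching mechanism of a continuous state branching process using immigration. *Ann. Inst. H. Poincaré Probab. Statist.* **45** (2009) 226–238.

[2] D. J. Aldous. Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists. *Bernoulli* **5** (1999) 3–48.

[3] J. Berestycki, N. Berestycki and V. Limic. Asymptotic sampling formulae for Λ-coalescents. *Ann. Inst. H. Poincaré Probab. Statist.* **50** (2014) 715–731.

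[4] J. Berestycki, N. Berestycki and J. Schweinsberg. Beta-coalescents and continuous stable random trees. *Ann. Probab.* **35** (2007) 1835–1887.

[5] J. Berestycki, N. Berestycki and J. Schweinsberg. Small-time behavior of beta coalescents. *Ann. Inst. H. Poincaré Probab. Statist.* **44** (2008) 214–238.

[6] J. Bertoin. A limit theorem for trees of alleles in branching processes with rare neutral mutations. *Stochastic Process. Appl.* **120** (2010) 678–697.

[7] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.

[8] M. Birkner, J. Blath, M. Capaldo, A. Etheridge, M. Möhle, J. Schweinsberg and A. Wakolbinger. Alpha-stable branching and beta-coalescents. *Electron. J. Probab.* **10** (2005) 303–325.

[9] B. Eldon, M. Birkner, J. Blath and F. Freund. Can the site-frequency spectrum distinguish exponential population growth from multiple-merger coalescents? *Genetics* **199** (2015) 841–856.

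[10] K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** (1953) 42–47.

[11] F. Freund and A. Siri-Jégousse. The impact of genetic diversity statistics on model selection between coalescents. *Comput. Statist. Data Anal.* **156** (2021) 107055.

[12] O. Hénard. The fixation line in the Λ-coalescent. *Ann. Appl. Probab.* **25** (2015) 3007–3032.

[13] J. F. C. Kingman. The coalescent. *Stochastic Process. Appl.* **13** (1982) 235–248.

[14] J. Koskela. Multi-locus data distinguishes between population growth and multiple merger coalescents. *Stat. Appl. Genet. Mol. Biol.* **17** (2018).

[15] C. Kraft. Some conditions for consistency and uniform consistency of statistical procedures. *Univ. California Publ. Statist.* **2** (1955) 125–141.

[16] Z. Li. *Measure-Valued Branching Markov Processes*. Springer, 2011.

[17] J. Pitman. Coalescents with multiple collisions. *Ann. Probab.* **27** (1999) 1870–1902.

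[18] D. P. Rice, J. Novembre and M. M. Desai. Distinguishing multiple-merger from Kingman coalescence using two-site frequency spectra. Preprint, bioRxiv, 2018.

[19] S. Sagitov. The general coalescent with asynchronous mergers of ancestral lines. *J. Appl. Probab.* **36** (1999) 1116–1125.

[20] J. Schweinsberg. Coalescent processes obtained from supercritical Galton–Watson processes. *Stochastic Process. Appl.* **106** (2003) 107–139.

[21] J. Schweinsberg. The number of small blocks in exchangeable random partitions. *ALEA Lat. Am. J. Probab. Math. Stat.* **7** (2010) 217–242.

[22] J. P. Spence, J. A. Kamm and Y. S. Song. The site frequency spectrum for general coalescents. *Genetics* **202** (2016) 1549–1561.

[23] Y. Takahashi. Absolute continuity of Poisson random fields. *Publ. Res. Inst. Math. Sci.* **26** (1990) 629–647.
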